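\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MTL}{\textsl{MTL}}
\newcommand{\hMTL}{\textsl{hornMTL}}
\newcommand{\cMTL}{\textsl{coreMTL}}
\newcommand{\cbox}{\textsl{coreMTL}\ensuremath{^{\Box}}}
\newcommand{\ACz}{\ensuremath{\mathrm{AC}^0}}
\newcommand{\NCo}{\ensuremath{\mathrm{NC}^1}}
\newcommand{\dmin}{\Diamond^{-}}
\newcommand{\bmin}{\Box^{-}}
\newcommand{\dplus}{\Diamond^{+}}
\newcommand{\bplus}{\Box^{+}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ts}{\mathsf{ts}}
\newcommand{\any}{\mathop{\mathsf{any}}}
\newcommand{\up}{\mathop{\mathsf{up}}}
\newcommand{\same}{\mathop{\mathsf{same}}}

\title{A Complete Classification by Ranges of the Data Complexity of\\ Ontology-Mediated Queries in Metric Temporal Logic}
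\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every set of ranges, we determine the data complexity of answering queries mediated by \MTL{} ontologies that use only those ranges, under the event-based semantics. The problem is in \ACz{} or is complete for \NCo, NL or coNP. For Horn ontologies, it is in \ACz{} or is complete for \NCo, L or P. In particular, non-punctual queries are NL-complete, and L-complete in the Horn case, where the best known lower bound was \NCo. Core ontologies with box operators only are in \ACz{} or L-complete, which corrects an earlier claim of P-hardness. Non-punctual Horn queries with boxes in rule heads are in $\mathrm{UL}\cap\mathrm{coUL}$ and are at least as hard as reachability in layered grid graphs.
\end{abstract}

\section{Introduction}

This paper answers the following question. Suppose that the operators of an ontology in metric temporal logic \MTL{} may only be constrained by intervals, or \emph{ranges}, from a given set $\R$. How hard is it, in data complexity, to decide whether the ontology and a finite set of timestamped events entail a given atom at a given timestamp?

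\MTL{} comes from the specification of real-time systems~\cite{Koy}, where the cost of \emph{punctual} ranges $[r,r]$ is a classical theme~\cite{AFH}. More recently it has served as an ontology language for log data~\cite{Brandt}. In that setting, the data complexity of an ontology-mediated query (OMQ) determines which database languages it can be rewritten into. This has been studied for linear temporal logic~\cite{Artale}, and for datalog with \MTL{} operators over the whole rational line~\cite{W19,W20}. We use the event-based semantics, in which atoms are evaluated only at the timestamps of the data.

The closest earlier work is by Ryzhikov, Wa\l\k{e}ga and Zakharyaschev~\cite{RWZ}, whose framework we adopt. They showed that answering \MTL-OMQs is coNP-complete in general and in P for the Horn fragment \hMTL. It is in \ACz{} if all ranges are unbounded, and \NCo-complete if all are punctual. For non-punctual ranges, they obtained the upper bounds NL for \MTL{} and L for \hMTL, but only \NCo-hardness~\cite[Theorem~13]{RWZ}. They also left open whether the L bound survives when boxes may occur in rule heads. We know of no later progress on these problems.

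Here we close both gaps and classify all sets of ranges. Call a range \emph{punctual} if it is $[r,r]$ with $r>0$, and \emph{proper} if it is bounded and has positive length. Theorems~\ref{t:mixed}, \ref{t:punct} and~\ref{t:main} give the following table, whatever other ranges $\R$ contains.
\begin{center}
\begin{tabular}{ccll}
\toprule
$\R$ has a proper range & $\R$ has a punctual range & \MTL & \hMTL\\
\midrule
no & no & in \ACz & in \ACz\\
no & yes & \NCo-complete & \NCo-complete\\
yes & no & NL-complete & L-complete\\
yes & yes & coNP-complete & P-complete\\
\bottomrule
\end{tabular}
\end{center}
The main new results are the lower bounds in the third row. They hold for each single proper range, for example $[0,1]$, and use only past diamonds in rule bodies. All the upper bounds except L also hold with future operators.

We then consider two other languages. The fragment \cbox{} has binary rules and box operators only. It is L-complete if $\R$ has a proper range containing $0$, and in \ACz{} otherwise (Theorem~\ref{t:core}). Hence the P-hardness asserted in~\cite[Theorem~3\,(ii)]{RWZ} fails unless $\mathrm{L}=\mathrm{P}$. For non-punctual \hMTL{} with boxes in heads, we improve the NL upper bound to $\mathrm{UL}\cap\mathrm{coUL}$, and show that an L bound would put reachability in layered grid graphs in L (Theorem~\ref{t:heads}). The exact complexity of this last case remains open.

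Two ideas are borrowed. The layout of data in repeated blocks of timestamps comes from the reductions in~\cite{RWZ}. The observation that non-punctual operators need only boundedly many witnesses per time unit goes back to~\cite{AFH} and also underlies the upper bounds in~\cite{RWZ}.

\section{\MTL{} Ontology-Mediated Queries}

A \emph{range} is a non-empty interval whose end-points are non-negative dyadic rationals or $\infty$. So every range is $[0,0]$, unbounded, punctual or proper. A \emph{data instance} $\D$ consists of a finite non-empty set $\ts(\D)$ of non-negative dyadic \emph{timestamps} and a set of facts $P(t)$, where $P$ is an atom and $t\in\ts(\D)$. As in~\cite{RWZ}, $\D$ is an ordered FO-structure with predicates for the bits of the timestamps. The relation $t-t'\in\varrho$ is FO$(<)$-definable for each fixed range $\varrho$.

An \emph{interpretation} assigns to each atom a subset of $\ts(\D)$ that includes its facts. The \emph{window} at $t$ of the past operators $\dmin_\varrho,\bmin_\varrho$ is the real interval $t-\varrho$. That of the future operators $\dplus_\varrho,\bplus_\varrho$ is $t+\varrho$. A diamond applied to $P$ is true at $t$ if $P$ holds at some timestamp in the window, and a box if $P$ holds at all of them. In particular, a box is true when its window contains no timestamp.

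A \emph{program} $\Pi$ is a finite set of rules
\[
\vartheta_1\land\dots\land\vartheta_k\to\vartheta_{k+1}\lor\dots\lor\vartheta_{k+l},
\]
where each $\vartheta_i$ is an atom or a past operator applied to an atom. In a \emph{two-way} program, future operators may occur too. A program is \emph{Horn} if each head is an atom or is empty ($\bot$). A Horn program is \emph{core} if $k+l\le2$ in each rule, and \cbox{} consists of the core programs without diamonds. A program is \emph{non-punctual} if it has no punctual range. We write $\MTL[\R]$, $\hMTL[\R]$ and $\cbox[\R]$ for the restrictions to ranges from $\R$.

A \emph{model} of $\Pi$ and $\D$ is an interpretation that satisfies all rules at all timestamps. An \emph{OMQ} is a pair $(\Pi,A)$ with $A$ an atom, and $t$ is a \emph{certain answer} if $A$ holds at $t$ in every model. For Horn $\Pi$, the rules with non-empty heads have a \emph{least model}. In this case $t$ is a certain answer iff the least model makes $A$ true at $t$ or violates a rule with head $\bot$.

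The OMQ is fixed, and the input is $\D$ and $t$. A class of OMQs is \emph{complete} for a complexity class if all its members are in that class and one is hard under first-order (uniform \ACz) reductions. An OMQ is \emph{$\mathcal L$-rewritable} if an $\mathcal L$-formula defines its certain answers in every $\D$. First-order logic with relational primitive recursion, FO(RPR), can be evaluated in \NCo~\cite{CL}. On ordered structures, FO(DTC) and FO(TC) capture L and NL, and NL is closed under complement~\cite{Imm}.

\medskip\noindent\textbf{Outlines.}
This is our tool for upper bounds. Fix a two-way OMQ $(\Pi,A)$, an instance $\D$ and a candidate answer $t_*$. We read $\Box$ as $\neg\Diamond\neg$ and erase operators with the range $[0,0]$. A \emph{literal} is $P$ or $\neg P$ for an atom $P$ of the OMQ, and a \emph{valuation} is a set of such atoms.

An \emph{outline} of a set $C\subseteq\ts(\D)$ assigns to each literal $\sigma$ a possibly empty set $o(\sigma)$ of consecutive elements of $C$. This set is determined by its first and last elements, its \emph{ends}, so an outline takes $O(\log|\D|)$ bits. In the outline \emph{of an interpretation} $\I$ on $C$, the set $o(\sigma)$ runs from the first to the last timestamp in $C$ where $\sigma$ holds.

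A valuation \emph{fits} $o$ at $t\in C$ if, for every $\sigma$, it satisfies $\sigma$ when $t$ is an end of $o(\sigma)$ and falsifies $\sigma$ when $t\notin o(\sigma)$. Thus $\I$ has outline $o$ on $C$ iff its valuation at each $t\in C$ fits $o$.

\begin{lemma}\label{l:ends}
Let $o$ be the outline of $\I$ on $C\neq\emptyset$, and let $W$ be a real interval of length greater than $\max C-\min C$. Then $\sigma$ holds somewhere in $C\cap W$ iff $W$ contains an end of $o(\sigma)$.
\end{lemma}
\begin{proof}
The literal $\sigma$ holds at the ends. If it holds in $C\cap W$ and neither end is in $W$, then $W$ lies between the two ends, and so its length is at most $\max C-\min C$.
\end{proof}

Hence the operators with unbounded ranges can be evaluated from the outline of the whole of $\ts(\D)$. Given an outline $O$ of $\ts(\D)$, call a valuation \emph{admissible} at $t$ if it contains the facts at $t$, fits $O$ at $t$, and omits $A$ in case $t=t_*$. An \emph{$O$-model} is a choice of admissible valuations at all timestamps that satisfies $\Pi$ when the unbounded operators are evaluated from $O$. By Lemma~\ref{l:ends},
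\begin{equation}\label{e:O}
\text{$t_*$ is not a certain answer iff there is an $O$-model for some $O$.}
\end{equation}

\noindent\textbf{Grid programs.}
This is our tool for lower bounds. A \emph{grid instance} is a set of facts at points $(j,i)$, with \emph{columns} $1\le j\le m$ and \emph{rows} $1\le i\le n$. A \emph{grid program} has only atoms in its heads. Its bodies consist of atoms and of the following expressions, which are false in column~$1$:
\begin{itemize}\itemsep=0pt
\item[--] $\any P$ holds at $(j,i)$ if $P$ holds at $(j-1,i')$ for some $i'$;
\item[--] $\up P$ holds at $(j,i)$ if $P$ holds at $(j-1,i')$ for some $i'\ge i$;
\item[--] $\same P$ holds at $(j,i)$ if $P$ holds at $(j-1,i)$.
\end{itemize}
Models and certain answers are defined as before.

\begin{lemma}\label{l:grid}
Let $\varrho$ be a proper range, $[r,r]$ a punctual range, and $\Gamma$ a grid program. Answering $(\Gamma,A)$ reduces in first order to answering an \MTL-OMQ whose only operators are
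\begin{itemize}\itemsep=0pt
\item[$(i)$] $\dmin_\varrho$, if $\Gamma$ does not use $\same$;
\item[$(ii)$] $\dmin_\varrho$ and $\dmin_{[r,r]}$, if $\Gamma$ does not use $\up$.
\end{itemize}
The operators occur only in bodies, and the OMQ is Horn if $\Gamma$ is.
\end{lemma}
\begin{proof}
Let $p<q$ be the end-points of $\varrho$. Fix a power of two $g\le(q-p)/3$ such that $K=q/g$ and, in case $(ii)$, $K'=r/g$ are integers. In case $(i)$, put $K'=1$. Let $M=K(K-1)K'$. Since $K\ge3$, we have $M>K$.

Given a grid instance, take the largest power of two $\varepsilon$ with $(n+2)\varepsilon\le g/2$. In case $(i)$, let $\eta$ be the largest power of two with $K\eta<\varepsilon$. In case $(ii)$, let $\eta=0$. The timestamps are
\[
\tau(c,i)=c(g-\eta)+i\varepsilon\qquad(M\le c\le mM,\ 1\le i\le n),
\]
and we say that $\tau(c,i)$ is row $i$ of \emph{slot} $c$. It carries the fresh atom $Z_{c\bmod M}$. The facts at the grid point $(j,i)$ are placed at $\tau(jM,i)$. The distance
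\[
\tau(c,i)-\tau(c-d,i')=d(g-\eta)+(i-i')\varepsilon
\]
has the following properties:
\begin{itemize}\itemsep=0pt
\item[--] it is negative if $d<0$, and exceeds $q$ if $d>K$;
\item[--] it lies in $(p,q)$ if $d=K-1$;
\item[--] in case $(i)$, for $d=K$, it lies in $(p,q)$ if $i'\ge i$ and exceeds $q$ otherwise;
\item[--] in case $(ii)$, it equals $r$ iff $d=K'$ and $i'=i$.
\end{itemize}
Associate with $\any$, $\up$ and $\same$ the pairs $(d,\Diamond)=(K-1,\dmin_\varrho)$, $(K,\dmin_\varrho)$ and $(K',\dmin_{[r,r]})$, respectively. For each expression in $\Gamma$, with argument $P$, take fresh atoms $P_0,\dots,P_{M/d}$ and the rules
\begin{equation}\label{e:relay}
P\land Z_0\to P_0,\qquad \Diamond P_l\land Z_{(l+1)d\bmod M}\to P_{l+1}\quad(0\le l<M/d).
\end{equation}
In the rules of $\Gamma$, replace the expression by $P_{M/d}$, and add $Z_0$ to every body.

Fix an interpretation of the grid atoms, read the $Z$'s as in the data, and take the least sets $P_l$ satisfying~\eqref{e:relay}. Then $P_l$ holds only in slots congruent to $ld$ modulo $M$. Since $M>K$, the only such slot that the window of a slot $c\equiv(l+1)d$ can meet is $c-d$. So each rule applies the given operation to the set of rows in slot $c-d$ and puts the result in slot $c$. All three operations are idempotent as maps on sets of rows. Therefore $P_{M/d}$ holds at $\tau(jM,i)$ iff the expression holds at $(j,i)$.

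It follows that every model of $\Gamma$ extends to a model of the new program. Conversely, in any model of the new program, $P_{M/d}$ holds wherever the expression does. As expressions occur only in bodies, the restriction of that model to the slots $jM$ is a model of $\Gamma$. The certain answers thus coincide. The timestamps have $O(\log mn)$ bits and are obtained by addition and multiplication, so the reduction is first-order.
\end{proof}

\section{OMQs with Both Punctual and Proper Ranges}

We start with the hardest case. The reduction is the one in~\cite[Theorem~3\,(i)]{RWZ}, which Lemma~\ref{l:grid} frees from its particular ranges.

\begin{theorem}\label{t:mixed}
If $\R$ contains a punctual range and a proper range, then answering $\MTL[\R]$-OMQs is \textup{coNP}-complete and answering $\hMTL[\R]$-OMQs is \textup{P}-complete. The upper bounds hold for two-way OMQs.
\end{theorem}
\begin{proof}
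For the upper bounds, guess a model falsifying $A$ at $t_*$ or, in the Horn case, compute the least model.

For the lower bounds, take a NAND circuit with gates $1,\dots,n$ in topological order and output gate $n$. On the $n\times n$ grid, put $V(j,j)$ if $j$ is an input gate. Put $N(j,j)$, $I_1(j-1,u)$ and $I_2(j-1,v)$ if $j$ is the NAND of $u$ and $v$. Use the following rules, for $k=1,2$:
\begin{gather*}
V\to T\lor F,\qquad \same T\to T,\qquad \same F\to F,\\
I_k\land T\to T_k,\qquad I_k\land F\to F_k,\qquad
N\land\any F_k\to T,\qquad N\land\any T_1\land\any T_2\to F.
\end{gather*}
Each input assignment gives a model in which $(j,u)$, for $j\ge u$, carries exactly the value of gate $u$. Every model includes one of these. So $F$ is certain at $(n,n)$ iff the circuit is unsatisfiable. If we drop the first rule and give the input values as facts, we obtain a Horn program that evaluates the circuit. Now apply Lemma~\ref{l:grid}\,$(ii)$.
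\end{proof}

\section{OMQs with Unbounded and Punctual Ranges}

These two kinds of ranges are treated separately in~\cite[Theorems~4 and~11]{RWZ}. Using them together does not increase the complexity.

\begin{theorem}\label{t:punct}
Suppose that $\R$ contains no proper range.
\begin{itemize}\itemsep=0pt
\item[$(i)$] If $\R$ contains no punctual range, then two-way $\MTL[\R]$-OMQs are \textup{FO}$(<)$-rewritable.
\item[$(ii)$] Otherwise, they are \textup{FO(RPR)}-rewritable, and answering $\MTL[\R]$- and $\hMTL[\R]$-OMQs is \NCo-complete.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ An $O$-model exists iff each timestamp has an admissible valuation that satisfies the rules, all operators being evaluated from $O$. This is an FO$(<)$ condition on the boundedly many ends in $O$. Quantify over them and use~\eqref{e:O}.

$(ii)$ Let $g$ be a power of two such that $r/g$ is an integer at most $K$ for every $[r,r]$ in $\Pi$, where $K$ is a constant. Two timestamps are congruent modulo $g$ iff their bits of weight less than $g$ agree, which is FO$(<)$-definable. Once $O$ is fixed, the valuations in different congruence classes can be chosen independently.

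For a class $E$, form a word with one letter per timestamp. The letter is blank outside $E$. At $t\in E$, it lists the admissible valuations, the values of the unbounded operators, and the distance to the preceding element of $E$ if that is at most $Kg$. This word over a fixed alphabet is FO$(<)$-definable from $O$, $t_*$ and an element of $E$.

A punctual operator at $t$ refers to one of the $K$ neighbours of $t$ in $E$ on either side, or to no timestamp. So a finite automaton can guess the valuations and check the rules while remembering the last $2K+1$ non-blank letters and their valuations. The run of its determinisation is defined by simultaneous primitive recursion, with one relation per state. Quantifying over $E$ and $O$ gives the rewriting.

The word problem for the symmetric group on five elements is \NCo-complete under first-order reductions~\cite{BIS}. Let $[r,r]\in\R$, and let $e$ be the identity of the group. Encode $h_1\dots h_n$ by the facts $S_e(0)$ and $A_{h_j}(jr)$, and use the rules $\dmin_{[r,r]}S_h\land A_{h'}\to S_{hh'}$. Then $S_e$ is certain at $nr$ iff $h_1\cdots h_n=e$.
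\end{proof}

\section{OMQs with Non-Punctual Ranges}

A proper range cannot copy an arbitrary set of rows from one block of timestamps to the next. It can, however, copy an initial segment of rows, and that is enough to store a number. We store a vertex twice, once in reverse order, so that both outcomes of a comparison can be detected by positive rules.

\begin{theorem}\label{t:main}
Suppose that $\R$ contains a proper range $\varrho$ and no punctual range.
\begin{itemize}\itemsep=0pt
\item[$(i)$] Answering $\MTL[\R]$-OMQs is \textup{NL}-complete. The upper bound holds for two-way OMQs.
\item[$(ii)$] Answering $\hMTL[\R]$-OMQs is \textup{L}-complete.
\end{itemize}
Both lower bounds hold with $\dmin_\varrho$ as the only operator.
\end{theorem}
\begin{proof}
\emph{Lower bounds.} An instance of the problem \textsc{Sink} consists of $n\ge3$ and functions $f_0,f_1\colon\{1,\dots,n-2\}\to\{1,\dots,n\}$ with $f_b(a)>a$. Every maximal path from $1$ along the edges $a\to f_b(a)$ ends in $n-1$ or $n$. The question is whether all of them end in $n$.

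The configuration graph of a clocked logspace machine has this form when configurations are ordered by the clock. As NL is closed under complement, \textsc{Sink} is NL-hard under first-order reductions. It is L-hard when restricted to $f_0=f_1$.

Write $\bar a=n+1-a$. Take the grid with $n-1$ columns and $n$ rows, and the following facts, for $a\le n-2$ and $b=0,1$:
\begin{itemize}\itemsep=0pt
\item[--] $X(1,1)$, and $Y(1,i)$ for all $i$;
\item[--] $B(a,a+1)$ and $B'(a,\bar a)$;
\item[--] $L_b(a+1,i)$ for $i\le f_b(a)$, and $L'_b(a+1,i)$ for $i\le\overline{f_b(a)}$.
\end{itemize}
Let $\Gamma$ consist of the following rules, for $b=0,1$:
\begin{align*}
&B\land X\to\mathit{Stay}, && B'\land Y\to\mathit{Go}_0\lor\mathit{Go}_1,\\
&\any\mathit{Stay}\land\up X\to X, && \any\mathit{Stay}\land\up Y\to Y,\\
&\any\mathit{Go}_b\land L_b\to X, && \any\mathit{Go}_b\land L'_b\to Y.
\end{align*}
For a choice of bits $\beta(a)$, let $\I_\beta$ be the least model obtained when the disjunction in column $a$ is replaced by $\mathit{Go}_{\beta(a)}$. Each $\I_\beta$ is a model of $\Gamma$. Since the data have at most one $B'$ in each column, every model of $\Gamma$ includes some $\I_\beta$.

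Let $v_a$ be the first vertex not smaller than $a$ on the path from $1$ determined by $\beta$. We claim that, in column $a$ of $\I_\beta$, the atom $X$ holds exactly in the rows $i\le v_a$, and $Y$ exactly in the rows $i\le\overline{v_a}$. This is true for $a=1$. Assume it for some $a\le n-2$.
\begin{itemize}\itemsep=0pt
\item[--] If $v_a>a$, then $X$ holds at $(a,a+1)$ and $Y$ fails at $(a,\bar a)$. So $\mathit{Stay}$ is derived in column $a$ and neither $\mathit{Go}_b$ is. Both segments are copied, and $v_{a+1}=v_a$.
\item[--] If $v_a=a$, then $\mathit{Go}_{\beta(a)}$ is derived and $\mathit{Stay}$ is not. The new segments are those marked by $L_{\beta(a)}$ and $L'_{\beta(a)}$, and $v_{a+1}=f_{\beta(a)}(a)$.
\end{itemize}
This proves the claim. Hence $X$ is certain at $(n-1,n)$ iff all paths end in $n$. If $f_0=f_1$, we may replace the disjunction by $\mathit{Go}_0$, which makes $\Gamma$ Horn. Lemma~\ref{l:grid}\,$(i)$ now gives both lower bounds.

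\smallskip\noindent
\emph{Upper bounds.} For past operators these are due to~\cite{RWZ}. We give a proof that covers future operators and that will be needed in Section~\ref{s:heads}.

Let $g$ be a power of two not exceeding the length of any proper range in $\Pi$. Let $K\ge1$ be an integer such that $Kg$ bounds all finite end-points in $\Pi$. The \emph{cells} $C_1,\dots,C_m$ are the non-empty sets $\ts(\D)\cap[kg,(k+1)g)$, for $k\in\mathbb N$, in increasing order. Put $C_j=\emptyset$ for all other integers $j$. A bounded window at $t\in C_j$ can meet only $C_{j-K},\dots,C_{j+K}$. By Lemma~\ref{l:ends}, the outlines of these cells determine the values of the bounded operators at $t$.

For an outline $O$ of $\ts(\D)$, define a digraph $G_O$ with layers $-K,\dots,m+K$. The vertices of layer $j$ are the tuples $(o_{j-K+1},\dots,o_{j+K})$, where $o_h$ is an outline of $C_h$. There is an edge
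\[
(o_{j-K},\dots,o_{j+K-1})\ \longrightarrow\ (o_{j-K+1},\dots,o_{j+K})
\]
if each $t\in C_j$ has an admissible valuation that fits $o_j$ and satisfies the rules, the operators being evaluated from $O$ and $o_{j-K},\dots,o_{j+K}$. The graph is computable in logarithmic space, and its first and last layers have one vertex each.

The outlines of an $O$-model form a path between these two vertices. Conversely, the valuations witnessing the edges of such a path form an interpretation with outline $o_j$ on each $C_j$, which is therefore an $O$-model. By~\eqref{e:O}, the non-answers are in NL, and hence so are the answers.

Now let $\Pi$ be Horn with past operators only. We compute the least model from left to right. On reaching $t\in C_j$, we hold its outlines on $C_{j-K},\dots,C_{j-1}$, on the part of $C_j$ before $t$, and on the set of all timestamps before $t$. By Lemma~\ref{l:ends}, these tell us which literals hold at an earlier timestamp in each window at $t$. Every body then becomes a monotone function of the valuation at $t$. We close the facts at $t$ under the rules, check the rules with head $\bot$, and update the outlines. This takes logarithmic space.
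\end{proof}

Thus the target languages found in~\cite{RWZ} cannot be weakened, even for one range.

\begin{corollary}
Let $\varrho$ be a proper range. Some $\MTL[\{\varrho\}]$-OMQ is not \textup{FO(DTC)}-rewritable, unless $\mathrm{L}=\mathrm{NL}$. Some $\hMTL[\{\varrho\}]$-OMQ is not \textup{FO(RPR)}-rewritable, unless $\NCo=\mathrm{L}$.
\end{corollary}

\section{Core OMQs with Box Operators Only}

The program used in~\cite[Theorem~3\,(ii)]{RWZ} to derive P-hardness of \cbox{} contains the rule $\bmin_{[4,4]}R\to R$. Since a box over an empty window is true, this rule makes $R$ true at every timestamp, by induction on time. So that reduction does not work. The P-hardness of \hMTL{} is unaffected, by Theorem~\ref{t:mixed}. For \cbox, the same induction leads to the following dichotomy.

\begin{theorem}\label{t:core}
If $\R$ contains a proper range $\varrho$ with $0\in\varrho$, then answering $\cbox[\R]$-OMQs is \textup{L}-complete. Otherwise, all $\cbox[\R]$-OMQs are \textup{FO}$(<)$-rewritable.
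\end{theorem}
\begin{proof}
\emph{Upper bounds.} It suffices to compute the least model, since the rules with head $\bot$ can then be checked in FO$(<)$. Draw an edge from $P$ to $Q$ for each rule $P\to Q$ or $\bmin_{\varrho'}P\to Q$. We process the strongly connected components $S$ of this graph in topological order. Rules with head in $S$ and no body atom in $S$ contribute facts that are FO$(<)$-definable from the earlier components. Call the rules with both atoms in $S$ \emph{internal}.

Suppose some internal rule $\bmin_{\varrho'}P\to Q$ has $0\notin\varrho'$. Then all atoms of $S$ hold everywhere. Indeed, if they all hold before $t$, this rule gives $Q$ at $t$, and following the edges from $Q$ gives the rest of $S$ at $t$.

Otherwise, every internal range contains $0$, so none is punctual. The atoms of $S$ can then be computed in L by Theorem~\ref{t:main}. If no internal range is proper, they are FO$(<)$-definable by Theorem~\ref{t:punct}\,$(i)$. The number of components is constant, so both bounds follow.

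\smallskip\noindent
\emph{Lower bound.} Let $\varrho$ be $[0,q]$ or $[0,q)$, and let $\Pi$ consist of the rules
\[
\bmin_\varrho Q_c\to H,\qquad H\to Q_c\qquad(c=1,\dots,10).
\]
We call the indices $c$ \emph{clocks} and the timestamps \emph{events}, by analogy with timed automata~\cite{AD}. Our data will contain no facts with $H$. Say that $t$ \emph{fires} if $H$ is false at $t$ in the least model. Say that $t$ \emph{resets} $c$ if $Q_c$ is false at $t$, that is, if $t$ fires and $Q_c(t)\notin\D$.

Every event lies in its own window, so only the clocks with $Q_c(t)\in\D$ can be used to derive $H$ at $t$. Hence
\begin{equation}\label{e:fire}
\text{$t$ fires iff, for each $c$ with $Q_c(t)\in\D$, an earlier event in the window of $t$ resets $c$.}
\end{equation}

We use~\eqref{e:fire} to run a \emph{threshold program}. It has three registers $z_1,z_2,z_3$ with values in $\{0,\dots,n\}$, all initially $n$. It is a list of instructions of the forms
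\[
\text{\emph{lift}: if $z_k\ge\theta$ then $z_l:=n$},\qquad\qquad
\text{\emph{cap}: if $z_k<\theta$ then $z_l:=\min(z_l,b)$},
\]
where $0\le\theta\le n+1$ and $0\le b\le n$.

\begin{lemma}\label{l:thr}
It is \textup{L}-hard to decide whether $z_2=n$ at the end of a given threshold program.
\end{lemma}
\begin{proof}
Take an instance of \textsc{Sink} with $f_0=f_1=f$, and define $\bar a$ and $v_a$ as before. First set $z_2:=1$, using a cap with $\theta=n+1$. Then, for $a=1,\dots,n-2$, execute:
\begin{enumerate}\itemsep=0pt
\item if $z_3\ge0$ then $z_3:=n$;
\item if $z_2<a+1$ then $z_3:=\min(z_3,0)$;
\item if $z_1\ge\bar a$ then $z_2:=n$;
\item if $z_3<1$ then $z_2:=\min(z_2,f(a))$;
\item if $z_3<1$ then $z_1:=\min(z_1,\overline{f(a)})$.
\end{enumerate}
By induction, $z_1=\overline{v_a}$ and $z_2=v_a$ before step $a$. Indeed, if $v_a>a$, the tests in lines 2--5 all fail. If $v_a=a$, they all succeed, and $\overline{f(a)}<\bar a$. So the final value of $z_2$ is $v_{n-1}$.
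\end{proof}

Let the threshold program have $m$ instructions. The data instance has \emph{rounds} $0,\dots,m+1$. Each round consists of the $N=3(n+1)+2$ events
\[
(1,0),\dots,(1,n),\ (2,0),\dots,(2,n),\ (3,0),\dots,(3,n),\ \alpha,\ \omega,
\]
whose \emph{phases} are $0,\dots,N-1$ in this order. Let $\varepsilon$ be the largest power of two with $N\varepsilon\le1/2$. The event of phase $\pi$ in round $r$ has the timestamp $q\,(r(1-\varepsilon/2)+\pi\varepsilon)$. The earlier events in its window are then exactly the earlier events of round $r$ and the events of round $r-1$ of phase at least $\pi$.

Instruction $r$, with parameters $k,\theta,l,b$, has five \emph{variables}; for a lift we put $b=n$. Each variable has an opening event, a closing event and a set of \emph{writers}. Subscripts on events denote rounds, and $j=1,2,3$.
\begin{center}
\begin{tabular}{llll}
\toprule
variable & opens at & closes at & writers\\
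\midrule
$U_j^r$ & $(j,0)_r$ & $(j,n)_{r+1}$ & all $(j,i)_r$; also $\omega_r$ if the instruction is a lift with $l=j$\\
$C^r$ & $(l,0)_r$ & $(l,n)_{r+1}$ & $(l,i)_r$ for $i\le b$; $\omega_r$\\
$F^r$ & $\alpha_{r-1}$ & $\omega_r$ & $\alpha_{r-1}$; also $(k,\theta)_r$ if $\theta\le n$\\
\bottomrule
\end{tabular}
\end{center}
Assign clocks to variables according to the five names and the parity of $r$. Variables that share a clock then have disjoint lifetimes. An event \emph{tests} a variable if it comes after the opening event, is not after the closing event, and is not a writer. The data contain $Q_c(t)$ iff $t$ tests a variable with clock $c$.

\begin{lemma}\label{l:rounds}
All events of round $0$ and all $\alpha_r$ fire. For $1\le r\le m+1$, the event $(j,i)_r$ fires iff $i$ is at most the value of $z_j$ after $r-1$ instructions. For $1\le r\le m$, the event $\omega_r$ fires iff $z_k\ge\theta$ holds when instruction $r$ is reached.
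\end{lemma}
\begin{proof}
We use induction on the event $t$. By the induction hypothesis, all opening events before $t$ have fired. So resets that precede the opening of a variable are irrelevant to~\eqref{e:fire}. It follows that $t$ fires iff \emph{each of its tests succeeds}, meaning that the window of $t$ contains an earlier writer of the tested variable that fired.

A test certainly succeeds if the opening event is in the window. By the description of the windows, this leaves only two kinds of tests that can fail.

The first is the test of $F^r$ by $\omega_r$. The only possible writer in the window is $(k,\theta)_r$. It exists and fires iff $z_k\ge\theta$, as required.

The second kind consists of the tests by $(j,i)_{r+1}$ of $U^r_j$ and, if $j=l$, of $C^r$, where $1\le r\le m$. Let $z$ be the value of $z_j$ before instruction $r$. The test of $U^r_j$ succeeds iff either $i\le z$, or the instruction lifts $z_j$ and $\omega_r$ fired. The test of $C^r$ succeeds iff $i\le\min(z,b)$ or $\omega_r$ fired. So $(j,i)_{r+1}$ fires iff
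\begin{itemize}\itemsep=0pt
\item[--] $i\le z$, when $j\ne l$;
\item[--] $i\le z$ or $\omega_r$ fired, when the instruction lifts $z_j$;
\item[--] $i\le z$, and also $i\le b$ or $\omega_r$ fired, when the instruction caps $z_j$.
\end{itemize}
In each case, this says that $i$ is at most the new value of $z_j$. All other events fire. In particular, all the events $(j,i)_1$ fire, in agreement with the initial values.
\end{proof}

Thus $(2,n)_{m+1}$ is a certain answer to $(\Pi,H)$ iff the final value of $z_2$ differs from $n$. The construction is first-order, and L is closed under complement, so Lemma~\ref{l:thr} completes the proof.
\end{proof}

\section{Horn OMQs with Boxes in Rule Heads}\label{s:heads}

A rule with head $\bmin_\varrho P$ can be replaced by the same rule with a fresh head $Q$, together with $\dplus_\varrho Q\to P$. The head $\bplus_\varrho P$ is treated symmetrically. So Horn programs with boxes in heads reduce to two-way Horn programs, and the first, second and fourth rows of our table hold for them. In the third row, the left-to-right algorithm is no longer available.

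Let UL be the class of problems accepted by nondeterministic logspace machines with at most one accepting computation on each input. Let LGGR be the reachability problem for subgraphs of a square grid whose edges are all directed east or north. It is in UL and is not known to be in L~\cite{ABCDR}.

\begin{theorem}\label{t:heads}
$(i)$ Answering two-way non-punctual \hMTL-OMQs is in $\mathrm{UL}\cap\mathrm{coUL}$.
$(ii)$ The complement of \textup{LGGR} reduces in first order to answering a non-punctual Horn OMQ with past operators only and boxes in heads.
\end{theorem}
\begin{proof}
$(i)$ A digraph with positive integer weights is \emph{min-unique} if, between any two vertices, there is at most one path of minimum weight. We use the following result of Reinhardt and Allender~\cite{RA}. There is a nondeterministic logspace machine that, given a min-unique digraph with unary weights and two vertices, has exactly one non-aborting computation, and this computation decides reachability. We can run this machine on the graphs $G_O$ from the proof of Theorem~\ref{t:main}, for each $O$ in turn. So it suffices to make $G_O$ min-unique.

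For an outline $o$ of a cell $C$, put
\[
w(o)=\sum_{P}\bigl(|o(P)|+|C\setminus o(\neg P)|\bigr),
\]
and give each edge entering layer $h$ the weight $1+w(o_h)$. Suppose that $o''$ and $o$ are the outlines on $C$ of interpretations $\I''\subseteq\I$. Then $o''(P)\subseteq o(P)$ and $o''(\neg P)\supseteq o(\neg P)$ for all $P$. Hence $w(o'')\le w(o)$, with equality only if $o''=o$.

Consider two distinct paths from a vertex $u$ in layer $i$ to a vertex $v$ in layer $j$. They are given by sequences of outlines $(o_h)$ and $(o'_h)$, which can differ only for $i<h\le j$. Let $\I$ and $\I'$ be choices of valuations on $C_{i+1},\dots,C_j$ that witness their edges. Let $o''_h$ be the outline of $\I\cap\I'$ on $C_h$ for $i<h\le j$, and let $o''_h=o_h$ otherwise.

If two valuations fit an outline at $t$, then so does their intersection. Therefore the valuations of $\I\cap\I'$ are admissible, and $o''_h=o_h$ whenever $o_h=o'_h$. In particular, $(o''_h)$ begins with $u$ and ends with $v$.

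By Lemma~\ref{l:ends}, the contribution of each of the cells $C_{i+1},\dots,C_j$ to a diamond or a box is monotone in the interpretation. The contributions of the other cells and of $O$ are the same in all three sequences. So a body that is true for $\I\cap\I'$ is true for both $\I$ and $\I'$. Its head is then an atom that holds in both. Thus $(o''_h)$ is a path from $u$ to $v$.

This path differs from at least one of the two given paths, and it is strictly lighter than that one. So the two cannot both have minimum weight.

$(ii)$ We may assume that the source is $(0,0)$ and the target is $(a,b)$, with $a,b\ge0$ and $m=a+b\ge1$. Rename the vertex $(x,y)$ as $(j,i)=(x+y,y)$. Every edge then leads from $(j,i)$ to $(j+1,i)$ or $(j+1,i+1)$.

Let $\varepsilon$ be the largest power of two with $(m+1)\varepsilon\le1/4$. For $0\le j\le m$ and $0\le i\le m+1$, represent $(j,i)$ by the timestamp $j+i\varepsilon$. The facts are:
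\begin{itemize}\itemsep=0pt
\item[--] $X(j,0)$ for all $j$, and $X(m,b)$, $F(0,1)$, $F(m,b+1)$;
\item[--] $B(j+1,i+1)$ if $(j,i)\to(j+1,i)$ is not an edge, for $j<m$ and $i\le m$;
\item[--] $B'(j+1,i+1)$ if $(j,i)\to(j+1,i+1)$ is not an edge, for $j<m$ and $i\le m$.
\end{itemize}
The rule $X\to\bmin_{(0,1/4]}X$ forces $X$ to hold in column $j$ on an initial segment $0,\dots,x_j$ of rows. We add five more rules, shown here with the conditions they impose:
\begin{align*}
&F\land X\to\bot && x_0=0\text{ and }x_m=b,\\
&\dmin_{[1/2,1]}X\to X && x_{j+1}\ge x_j,\\
&X\to\bmin_{(1,3/2]}X && x_j\ge x_{j+1}-1,\\
&B\land\bmin_{(1,3/2]}X\to X && x_j\ge i\Rightarrow x_{j+1}\ge i+1,\ \text{ for each fact }B(j+1,i+1),\\
&B'\land X\to\bmin_{[1,3/2]}X && x_{j+1}\ge i+1\Rightarrow x_j\ge i+1,\ \text{ for each fact }B'(j+1,i+1).
\end{align*}
The second and third conditions say that $x_{j+1}\in\{x_j,x_j+1\}$. Given this, the last two exclude exactly the missing edges. So there is a model iff the target is reachable. A fresh atom is therefore certain at any timestamp iff the target is unreachable.
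\end{proof}

\section{Conclusion}

For \MTL, \hMTL{} and \cbox, the data complexity of OMQ answering is now determined for every set of ranges. For the first two languages, it depends only on whether a punctual range and a proper range are available. All the lower bounds use timestamps of logarithmic length, so they do not rely on the succinctness of binary notation.

We have not determined the exact complexity of non-punctual Horn OMQs with boxes in heads. Theorem~\ref{t:heads} shows that each of the two natural answers would settle an old problem: FO(DTC)-rewritability would put LGGR in L, and NL-hardness would give $\mathrm{NL}=\mathrm{UL}$. We also leave open the classification by ranges of core programs with diamonds. In particular, we do not know whether non-punctual core OMQs with diamonds only can be L-hard.

\end{document}
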